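\documentclass[11pt]{scrartcl}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\SET}{\mathsf{Set}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Pow}{\mathsf{P}}
\newcommand{\Dist}{\mathsf{D}}
\newcommand{\two}{\mathsf{2}}
\newcommand{\relto}{\mathrel{\ooalign{$\longrightarrow$\cr\hfil$\mapstochar$\hfil\cr}}}
\newcommand{\lift}{\multimap}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fy}{\mathfrak{y}}
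\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\df}[1]{\emph{\textbf{#1}}}

\title{Optimal Representations of Lax Extensions by Predicate Liftings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every quantale-valued lax extension of a set functor $\F$ is known to be induced by a proper class of predicate liftings of unbounded arity. We determine which arities are needed and how many predicate liftings are needed. In particular, we characterize the lax extensions that are induced by a set of predicate liftings, and we show that each of them is induced by at most $|\F1|$ predicate liftings. In the two-valued and in the metric setting, the least number is the rank of one matrix, the extension of the empty relation on a point. As an application, the $p$-Wasserstein extension for $1<p<\infty$ is induced by one predicate lifting of countable arity, but by no set of predicate liftings of bounded finite arity.
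\end{abstract}

\section{Introduction}

A \emph{lax extension} specifies how a $\SET$-functor $\F$ transports relations, and so fixes a notion of simulation or of behavioural distance for $\F$-coalgebras \citep{HST14,MV15}. A \emph{predicate lifting} specifies how $\F$ transports predicates, and so interprets a modal operator \citep{Sch08}. Presenting a lax extension by predicate liftings is the usual first step in finding a modal logic that characterizes the associated simulations or distances.

Such presentations rest on two constructions. A lax extension has \emph{Moss liftings} \citep{Lea08,KL09,MV15}, and a class of monotone predicate liftings induces a lax extension, its \emph{Kantorovich extension}. \citet{WS20} showed that the second construction undoes the first for finitarily separable $[0,1]$-valued lax extensions. \citet{GHN21} removed the restrictions on the functor and on the quantale:

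\begin{theorem}[{\citealp{GHN21}}]\label{t:old}
Every quantale-valued lax extension of a $\SET$-functor is induced by the class of all its Moss liftings.
\end{theorem}

\noindent They also showed that arities below a regular cardinal $\lambda$ suffice if the $\lambda$-accessible part of the functor is dense. This condition is not necessary: it fails for the Egli--Milner extension of the full powerset functor, which is induced by $\Box$ and $\Diamond$.

Theorem~\ref{t:old} has since been carried over to functors on quantale-enriched categories \citep{GHN23}, again with a class of predicate liftings. The size of these presentations has prompted a search for small ones. \citet{HPR25} construct them for functors built from the powerset and distribution functors by products and coproducts. \citet{WSN25} treat the L\'evy--Prokhorov distance and convex sets of distributions, and show that the modality which defines the $p$-Wasserstein distance through couplings does not induce it when $p>1$. These results concern particular functors and modalities. Here we ask, for an arbitrary lax extension, how small a presentation can be.

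\subsection{Main contributions}

Our answers use one invariant. The \emph{dimension} of a relation $r\colon X\times Y\to\V$ with values in a quantale $\V$ is the least cardinal $\kappa$ for which we can write
\[
 r(x,y)=\bigwedge_{i<\kappa}\hom(g_i(y),f_i(x))
\]
with maps $f_i\colon X\to\V$ and $g_i\colon Y\to\V$. For an ordinary relation, this is the Boolean rank of the complement.

\begin{theorem}\label{t:main}
Let $L$ be a $\V$-valued lax extension of a functor $\F\colon\SET\to\SET$. For every cardinal $\lambda$, finite or infinite, $L$ is induced by predicate liftings of arity less than $\lambda$ if and only if
\begin{equation}\label{e:crit}
 Lr=\bigwedge\{Ls\mid r\le s,\ \dim s<\lambda\}\qquad\text{for all $\V$-relations }r.
\end{equation}
Suppose that \eqref{e:crit} holds for some $\lambda$, as it does whenever $\F$ is accessible. Then:
\begin{enumerate}
\item $L$ is induced by a set of Moss liftings, and also by at most $|\F1|$ predicate liftings, each of which is a join of Moss liftings.
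\item The least number of predicate liftings that induce $L$ is the least size of a cover of $L$ (Definition~\ref{d:cover}). If $\V$ is the two-element, the \L{}ukasiewicz or the product quantale, this number is $\dim L(\bot_{1,1})$, where $\bot_{1,1}$ is the empty relation on a point.
\end{enumerate}
\end{theorem}

\noindent The formula behind \eqref{e:crit} has Theorem~\ref{t:old} as an immediate consequence (Corollary~\ref{c:moss}). By the first item, every lax extension of an accessible functor with $\F1\cong1$ is induced by a \emph{single} predicate lifting, over every quantale. For identity-preserving lax extensions we also obtain a closed formula for the least number, which depends only on the functor (Theorem~\ref{t:normal}).

\subsection{Roadmap}

Section~\ref{s:prelim} fixes notation. In Section~\ref{s:arity} we compute the best approximation of a lax extension by predicate liftings of a given arity and deduce the criterion~\eqref{e:crit}. Examples show that a proper class can be necessary, that every nonzero cardinal occurs as the least arity, and that Moss liftings can need exponentially more arguments than other predicate liftings.

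In Section~\ref{s:number} we merge predicate liftings and prove the statements about their number (Theorems~\ref{t:F1}, \ref{t:cover} and~\ref{t:rank}). Merging may raise the arity, but under a mild size condition it preserves infinite arities (Corollary~\ref{c:both}). In Section~\ref{s:wass} we apply both parts to the $p$-Wasserstein extension.

\section{Preliminaries}\label{s:prelim}

We use the relational language of \citet{GHN21}, to which we refer for background.

\subsection{Quantale-enriched relations}

Throughout, $(\V,\otimes,k)$ is a commutative unital \df{quantale} with $\bot\ne\top$, so that $k\neq\bot$. We write $\hom(u,-)$ for the right adjoint of $u\otimes-$, and $\otimes$ binds more tightly than $\vee$. The main examples are the two-element frame $\two$ and the left continuous $t$-norms on $[0,1]$. Among the latter, the \L{}ukasiewicz quantale, with $u\otimes v=\max(0,u+v-1)$, describes distances bounded by~$1$, and the product quantale, with $u\otimes v=uv$, describes distances in $[0,\infty]$.

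A \df{$\V$-relation} $r\colon X\relto Y$ is a map $X\times Y\to\V$. Relations are ordered pointwise and composed by $(s\cdot r)(x,z)=\bigvee_y r(x,y)\otimes s(y,z)$. The converse of $r$ is $r^\circ$, and $\bot_{X,Y}$ and $\top_{X,Y}$ are the least and the greatest relation. A map is identified with the relation that is $k$ on its graph and $\bot$ elsewhere, and an element of $X$ with a map $1\to X$. We treat relations $X\relto1$ as maps $X\to\V$.

The \df{lift} of $f\colon X\relto Z$ along $g\colon Y\relto Z$ is the relation $g\lift f\colon X\relto Y$ given by
\[
 (g\lift f)(x,y)=\bigwedge_{z\in Z}\hom(g(y,z),f(x,z)).
\]
It satisfies $g\cdot r\le f\iff r\le g\lift f$. For maps $h,j$ and a relation $r$ of the appropriate types,
\begin{equation}\label{e:lift}
 (g\cdot j)\lift(f\cdot h)=j^\circ\cdot(g\lift f)\cdot h
 \qquad\text{and}\qquad
 (g\lift f)\cdot r\le g\lift(f\cdot r).
\end{equation}
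Every $g\colon Y\relto\kappa$ factors as $\ev_\kappa\cdot g^\sharp$, where $g^\sharp\colon Y\to\V^\kappa$ is obtained by currying and $\ev_\kappa\colon\V^\kappa\relto\kappa$ is evaluation.

For a cardinal $N$, let $\sigma(N)$ be the least cardinal that has $N$ pairwise incomparable subsets. For finite $N$, this is the least $m$ with $\binom{m}{\lfloor m/2\rfloor}\ge N$ \citep{Spe28}. For infinite $\kappa$, the graphs of the maps $\kappa\to2$ show that $\sigma(2^\kappa)\le\kappa$.

\subsection{Lax extensions}

A \df{lax extension} $L$ of $\F\colon\SET\to\SET$ assigns to each $r\colon X\relto Y$ a relation $Lr\colon\F X\relto\F Y$, monotonically in $r$, such that
\[
 Ls\cdot Lr\le L(s\cdot r),\qquad \F h\le Lh,\qquad(\F h)^\circ\le L(h^\circ)
\]
for all composable relations $r,s$ and all maps $h$. It then satisfies
\begin{equation}\label{e:nat}
 L(j^\circ\cdot r\cdot h)=(\F j)^\circ\cdot Lr\cdot\F h
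\end{equation}
for maps $h,j$ \citep[Section~III.1.4]{HST14}. It is \df{identity-preserving} if $L1_X=1_{\F X}$ for all $X$.

The functor $\F$ is \df{$\lambda$-bounded} if every element of every $\F Y$ is in the image of $\F i$ for an injection $i\colon A\to Y$ with $|A|<\lambda$. A $\lambda$-accessible functor is $\lambda$-bounded. We write $\kappa^+$ for the successor of a finite or infinite cardinal $\kappa$.

\subsection{Predicate liftings}

A \df{$\kappa$-ary predicate lifting} $\mu$ for $\F$ assigns to each $f\colon X\relto\kappa$ a relation $\mu(f)\colon\F X\relto1$ such that $\mu(f\cdot h)=\mu(f)\cdot\F h$ for all maps $h$. We allow any set in place of $\kappa$, the arity being its cardinality. If $\mu$ is monotone in $f$, then
\[
 K^\mu r=\bigwedge_{g\colon Y\relto\kappa}\mu(g)\lift\mu(g\cdot r)\qquad(r\colon X\relto Y)
\]
defines a lax extension \citep[Section~4]{GHN21}. A class $M$ of monotone predicate liftings \df{induces} the lax extension $K^M=\bigwedge_{\mu\in M}K^\mu$, its \df{Kantorovich extension}. A lax extension is \df{small} if it is induced by a set.

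The \df{Moss lifting} of $L$ at $\ft\in\F\kappa$ is $\mu^\ft(f)=\ft^\circ\cdot Lf$. We write $M_\kappa$ for the set of $\kappa$-ary Moss liftings of $L$. Adapting terminology of \citet{GHN23}, we call $\mu$ \df{compatible} with $L$ if it is monotone and $L\le K^\mu$, that is,
\[
 \mu(g)\cdot Lr\le\mu(g\cdot r)\qquad\text{for all $g$ and $r$.}
\]
Moss liftings are compatible with $L$, and so is every member of a class that induces $L$.

\begin{lemma}\label{l:closure}
The predicate liftings of a given arity that are compatible with $L$ are closed under pointwise joins and under $\mu\mapsto u\otimes\mu$ for $u\in\V$. If $\mu$ is $Z$-ary and compatible with $L$, and $g\colon Z\relto\kappa$, then $f\mapsto\mu(g\lift f)$ is a $\kappa$-ary predicate lifting compatible with $L$.
\end{lemma}
\begin{proof}
Composition of relations commutes with joins and with $u\otimes-$. In the last claim, naturality and compatibility follow from the two parts of~\eqref{e:lift}, respectively.
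\end{proof}

\begin{remark}
Suppose that $L$ is $\V$-enriched, which amounts to $u\otimes1_{\F X}\le L(u\otimes1_X)$ for all $u$ and $X$. Then every compatible $\mu$ satisfies $u\otimes\mu(f)\le\mu(f)\cdot L(u\otimes1_X)\le\mu(u\otimes f)$, so it is $\V$-enriched too \citep[Section~2]{GHN21}. Our results therefore also hold when lax extensions and predicate liftings are both required to be $\V$-enriched.
\end{remark}

\section{From Dimension to Arity}\label{s:arity}

We fix a lax extension $L$ of a functor $\F$ and determine how much of $L$ is visible to predicate liftings of arity $\kappa$.

\begin{definition}
The \df{dimension} $\dim r$ of $r\colon X\relto Y$ is the least cardinal $\kappa$ such that $r=g\lift f$ for some $f\colon X\relto\kappa$ and $g\colon Y\relto\kappa$. For $g\colon Y\relto\kappa$ we put
\[
 r^g=g\lift(g\cdot r),\qquad\text{and we define}\qquad L^{[\kappa]}r=\bigwedge_{g\colon Y\relto\kappa}L(r^g).
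\]
\end{definition}

Since $r=1_Y\lift r$, we have $\dim r\le|Y|$. A representation $g\lift f$ can be padded to any larger cardinal by columns with constant value $\bot$. Moreover, $r\le r^g$, and $r\le g\lift f$ implies $r^g\le g\lift f$. Hence $\dim r\le\kappa$ if and only if $r=r^g$ for some $g\colon Y\relto\kappa$, and
\begin{equation}\label{e:approx}
 Lr\le L^{[\kappa]}r=\bigwedge\{Ls\mid r\le s,\ \dim s\le\kappa\}.
\end{equation}

\begin{definition}
The \df{generalized Moss lifting} of $L$ at $g\colon Y\relto\kappa$ and $\fy\in\F Y$ is the $\kappa$-ary predicate lifting
\[
 \mu^{g,\fy}(f)=\fy^\circ\cdot L(g\lift f).
\]
We write $G_\kappa$ for the collection of all $\kappa$-ary generalized Moss liftings.
\end{definition}

These predicate liftings are compatible with $L$ by Lemma~\ref{l:closure}. By \eqref{e:lift} and \eqref{e:nat},
\begin{equation}\label{e:gen}
 \mu^{g,\fy}(f)=\mu^{\ft}(\ev_\kappa\lift f)\qquad\text{for }\ft=\F g^\sharp(\fy)\in\F(\V^\kappa),
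\end{equation}
so $G_\kappa$ is a set. \citet[Section~3]{GHN21} identify the Moss liftings with certain representable $\V$-functors on $\F(\V^\kappa)$. In that description, $G_\kappa$ consists of all the representables.

\begin{theorem}\label{t:approx}
For every cardinal $\kappa$ we have $K^{G_\kappa}=L^{[\kappa]}$, and $L^{[\kappa]}\le K^\mu$ for every predicate lifting $\mu$ of arity at most $\kappa$ that is compatible with $L$.
\end{theorem}
\begin{proof}
Let $r\colon X\relto Y$, and let $\mu$ be compatible of arity $\alpha\le\kappa$. For $g\colon Y\relto\alpha$,
\[
 \mu(g)\cdot L^{[\kappa]}r\le\mu(g)\cdot L(r^g)\le\mu(g\cdot r^g)\le\mu(g\cdot r),
\]
by \eqref{e:approx}, compatibility and monotonicity. Thus $L^{[\kappa]}\le K^\mu$, and in particular $L^{[\kappa]}\le K^{G_\kappa}$.

Conversely, let $g\colon Y\relto\kappa$, $\fx\in\F X$ and $\fy\in\F Y$, and put $\mu=\mu^{g,\fy}$. From $1_Y\le g\lift g$ we get $k\le\mu(g)(\fy)$. Therefore
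\[
 K^\mu r(\fx,\fy)\le\hom\bigl(\mu(g)(\fy),\mu(g\cdot r)(\fx)\bigr)\le\mu(g\cdot r)(\fx)=L(r^g)(\fx,\fy).
\]
Taking the meet over $g$ gives $K^{G_\kappa}\le L^{[\kappa]}$.
\end{proof}

\begin{corollary}\label{c:crit}
The lax extension $L$ is induced by predicate liftings of arity less than $\lambda$ if and only if it satisfies~\eqref{e:crit}. It is small if and only if $L=L^{[\kappa]}$ for some $\kappa$.
\end{corollary}
\begin{proof}
By \eqref{e:approx}, condition \eqref{e:crit} says that $L=\bigwedge_{\kappa<\lambda}L^{[\kappa]}$. If it holds, then $\bigcup_{\kappa<\lambda}G_\kappa$ induces~$L$. If $M$ induces $L$ and its arities are less than $\lambda$, then $L\le\bigwedge_{\kappa<\lambda}L^{[\kappa]}\le K^M=L$. The second claim follows because the arities in a set are bounded.
\end{proof}

\begin{corollary}\label{c:moss}
For every $\kappa$, the set $M$ of Moss liftings of arity $|\V^\kappa|$ satisfies $L\le K^M\le L^{[\kappa]}$. Hence $K^Mr=Lr$ whenever $\dim r\le\kappa$, and every small lax extension is induced by $M_\alpha$ for some cardinal $\alpha$.
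\end{corollary}
\begin{proof}
The members of $M$ are compatible with $L$ and with $K^M$. By \eqref{e:gen} and Lemma~\ref{l:closure}, the members of $G_\kappa$ are compatible with $K^M$ as well. So $L\le K^M\le K^{G_\kappa}=L^{[\kappa]}$.
\end{proof}

\noindent As every relation has a dimension, this contains Theorem~\ref{t:old}.

Often only some of the relations $g$ in the definition of $L^{[\kappa]}$ are needed. Keeping track of them will let us control arities in Section~\ref{s:number}.

\begin{definition}
A \df{test relation} for $L$ is a relation $g\colon Z\relto\kappa$ such that
\[
 Lr=\bigwedge_{h\colon Y\to Z}L(r^{g\cdot h})\qquad\text{for all }r\colon X\relto Y.
\]
\end{definition}

\begin{lemma}\label{l:test}
\begin{enumerate}
\item If $L$ has a test relation with codomain $\kappa$, then $L=L^{[\kappa]}$. If $L=L^{[\kappa]}$, then $\ev_\kappa$ is a test relation.
\item If $\F$ is $\kappa^+$-bounded, then the converse $g\colon\kappa+1\relto\kappa$ of the coproduct injection is a test relation. In particular, lax extensions of accessible functors are small.
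\end{enumerate}
\end{lemma}
\begin{proof}
The first item is immediate from the definitions. For the second, let $r\colon X\relto Y$, $\fx\in\F X$ and $\fy\in\F Y$. Write $\fy=\F i(\ft)$ with $A\subseteq\kappa$ and $i\colon A\to Y$ injective. Let $h\colon Y\to\kappa+1$ send $i(a)$ to $a$ and all other elements to the extra point. Then
\[
 r^{g\cdot h}(x,i(a))=(g\cdot h\cdot r)(x,a)=r(x,i(a)),
\]
that is, $i^\circ\cdot r^{g\cdot h}=i^\circ\cdot r$. By \eqref{e:nat}, $L(r^{g\cdot h})(\fx,\fy)=L(i^\circ\cdot r)(\fx,\ft)=Lr(\fx,\fy)$.
\end{proof}

\noindent The smallness statement in the second item is due to \citet[Section~5]{GHN21}. Since Corollary~\ref{c:crit} is an equivalence, we can now also prove lower bounds. First, the class in Theorem~\ref{t:old} cannot in general be replaced by a set, whatever the quantale.

\begin{example}
The powerset functor $\Pow$ has the lax extension
\[
 Hr(A,B)=\bigwedge_{a\in A}\bigvee_{b\in B}r(a,b)\ \wedge\ \bigwedge_{b\in B}\bigvee_{a\in A}r(a,b),
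\]
and $L=HH$ is a lax extension of $\Pow\Pow$. Given $\kappa$, choose $X$ with $|X|>|\V^\kappa|$. Let $\mathcal A$ consist of the subsets of $X$ of size at most $|\V^\kappa|$, and let $\mathcal B=\Pow X$. Then
\[
 L1_X(\mathcal A,\mathcal B)\le\bigvee_{A\in\mathcal A}H1_X(A,X)=\bot.
\]
For $g\colon X\relto\kappa$ and $h=g^\sharp$, we have $\Pow\Pow h(\mathcal A)=\Pow\Pow h(\mathcal B)$ and $h^\circ\cdot h\le(1_X)^g$. Hence $k\le L^{[\kappa]}1_X(\mathcal A,\mathcal B)$, and $L$ is not small.
\end{example}

Next, the arity in Lemma~\ref{l:test}(2) cannot be lowered.

\begin{example}
Let $\V$ be totally ordered, let $\kappa\ge1$, and let $T$ be the monoid consisting of the identity and the constant maps on $\kappa$. Then
\[
 Lr(\fx,\fy)=\bigvee_{\pi\in T}\bigwedge_{i<\kappa}r(\fx_i,\fy_{\pi(i)})
\]
defines a lax extension of the $\kappa^+$-bounded functor $(-)^\kappa$, so $L=L^{[\kappa]}$. Let $r\colon\kappa\relto\kappa$ be $\bot$ on the diagonal and $k$ elsewhere. Every $\pi\in T$ has a fixed point, so $Lr(\id,\id)=\bot$.

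Now let $g\colon\kappa\relto\alpha$ with $\alpha<\kappa$. For each $\beta<\alpha$, at most one $j$ satisfies
\[
 g(j,\beta)>\bigvee_{l\ne j}g(l,\beta)=(g\cdot r)(j,\beta).
\]
So some $j$ satisfies this for no $\beta$, which means $k\le r^g(j,j)$. Since $r\le r^g$, the constant map with value $j$ gives $k\le L(r^g)(\id,\id)$. Thus $L$ is not induced by predicate liftings of arity less than $\kappa$.
\end{example}

Finally, the exponential in Corollary~\ref{c:moss} cannot be avoided.

\begin{example}
Let $\V=\two$, let $N\ge2$ be a cardinal, and let $\F X=2\times X^N$. Let $Lr$ relate $(i,x)$ to $(j,y)$ if $x_n\mathrel{r}y_n$ for all $n$ and, in case $i\ne j$, also $x_n\mathrel{r}y_{n'}$ for some $n\ne n'$. This is a lax extension: in a composite, an off-diagonal pair of one factor combines with a diagonal pair of the other.

We claim that $L=L^{[\sigma(N)]}$. Suppose that $Lr$ does not relate $(i,x)$ to $(j,y)$. We find $s\ge r$ with $\dim s\le\sigma(N)$ for which $Ls$ does not relate them either. If some $(x_n,y_n)$ is not in $r$, let $s$ be the complement of this pair, which has dimension~$1$. Otherwise $i\ne j$, and $x_n\mathrel{r}y_{n'}$ holds exactly when $n=n'$, so the tuples $x$ and $y$ are injective. Let $s$ be the complement of $\{(x_n,y_{n'})\mid n\ne n'\}$. Choose pairwise incomparable sets $S_n\subseteq\sigma(N)$. Then $s=g\lift f$, where $f^\sharp(x_n)=g^\sharp(y_n)=S_n$ and, at all other points, $f^\sharp$ is the full set and $g^\sharp$ is empty.

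On the other hand, a Moss lifting of arity $\alpha<N$ is given by a pair $(j,t)$ with $t\colon N\to\alpha$ not injective, so its value at $(i,x)$ does not depend on $i$. Its Kantorovich extension, applied to $1_N$, relates $(0,\id)$ to $(1,\id)$, whereas $L1_N$ does not. For infinite $\kappa$ and $N=2^\kappa$, the extension $L$ is therefore induced by predicate liftings of arity at most $\kappa$, but not by Moss liftings of arity less than $2^\kappa$.
\end{example}

\section{From Many Predicate Liftings to Few}\label{s:number}

We turn to the number of predicate liftings. Our approach is to form a join of many predicate liftings whose summands can be switched off by passing them the empty relation. What remains of a summand after it is switched off is described by the relation
\[
 e=L(\bot_{1,1})\colon\F1\relto\F1.
\]
The \df{shape} of $\fx\in\F X$ is $\bar\fx=\F{!_X}(\fx)\in\F1$, where $!_X\colon X\to1$. From $\bot_{X,Y}={!_Y^\circ}\cdot\bot_{1,1}\cdot{!_X}$ and \eqref{e:nat} we obtain, for all $r\colon X\relto Y$,
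\begin{equation}\label{e:bot}
 e(\bar\fx,\bar\fy)=L(\bot_{X,Y})(\fx,\fy)\le Lr(\fx,\fy).
\end{equation}

\begin{theorem}\label{t:F1}
For every cardinal $\kappa$ there are predicate liftings $\nu_b$, indexed by $b\in\F1$, such that each $\nu_b$ is a join of Moss liftings and
\[
 L\le\bigwedge_{b\in\F1}K^{\nu_b}\le K^{M_\kappa}.
\]
In particular, every small lax extension is induced by at most $|\F1|$ joins of Moss liftings.
\end{theorem}
\begin{proof}
Let $J_b=\{\ft\in\F\kappa\mid\bar\ft=b\}$, and let $\iota_\ft\colon\kappa\to\kappa\times J_b$ be the injection indexed by $\ft\in J_b$. For $f\colon X\relto\kappa\times J_b$, put
\[
 \nu_b(f)=\bigvee_{\ft\in J_b}\mu^{\F\iota_\ft(\ft)}(f)=\bigvee_{\ft\in J_b}\mu^\ft(\iota_\ft^\circ\cdot f).
\]
By Lemma~\ref{l:closure}, $\nu_b$ is compatible with $L$. Let $\ft\in J_b$ and $g\colon X\relto\kappa$. For $\ft'\in J_b$ different from $\ft$, we have $\iota_{\ft'}^\circ\cdot\iota_\ft=\bot$, so \eqref{e:bot} gives
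\[
 \mu^{\ft'}(\iota_{\ft'}^\circ\cdot\iota_\ft\cdot g)(\fx)=e(\bar\fx,b)\le\mu^\ft(g)(\fx).
\]
As $\iota_\ft^\circ\cdot\iota_\ft=1_\kappa$, it follows that $\nu_b(\iota_\ft\cdot g)=\mu^\ft(g)$. Every term of the meet defining $K^{\mu^\ft}$ thus occurs in the meet defining $K^{\nu_b}$, and so $K^{\nu_b}\le K^{\mu^\ft}$. The last claim follows from Corollary~\ref{c:moss}.
\end{proof}

To go below $|\F1|$, we must combine summands of different shapes, possibly after scaling them. The next definition says when this loses no information.

\begin{definition}\label{d:cover}
A \df{floor} for $L$ is a relation $c\colon\F1\relto1$ with $c\cdot L(\top_{1,1})\le c$. A \df{weight} for $c$ is a relation $q\colon\F1\relto1$ with $q\cdot e\le c$. For $a,b\in\F1$ and $w\in\V$, put
\[
 \theta_{c,q}(a,b,w)=\hom\bigl(q(b),\,c(a)\vee q(b)\otimes w\bigr).
\]
Let $S(a,b)\subseteq\V$ be the set of all values $Lr(\fx,\fy)$ with $\bar\fx=a$ and $\bar\fy=b$. A \df{cover} of $L$ of size $m$ consists of floors $c_i$ and sets $Q_i$ of weights for $c_i$, for $i<m$, such that
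\begin{equation}\label{e:cover}
 \bigwedge_{i<m}\ \bigwedge_{q\in Q_i}\theta_{c_i,q}(a,b,w)\le w\qquad\text{for all $a,b\in\F1$ and $w\in S(a,b)$.}
\end{equation}
\end{definition}

For every $q\colon\F1\relto1$, the relation $q\cdot e$ is a floor, because $e\cdot L(\top_{1,1})\le L(\bot_{1,1}\cdot\top_{1,1})=e$, and $q$ is a weight for it. We call $(q_i)_{i<m}$ a \df{simple cover} if $c_i=q_i\cdot e$ and $Q_i=\{q_i\}$ form a cover.

\begin{example}\label{x:canonical}
The family $(b^\circ)_{b\in\F1}$ is a simple cover. Indeed, for $w\in S(a,b)$ we have $\theta_{b^\circ\cdot e,\,b^\circ}(a,b,w)=e(a,b)\vee w=w$ by \eqref{e:bot}.
\end{example}

In the following lemma, the summands share their arguments, and a few further arguments select one summand.

\begin{lemma}\label{l:merge}
Let $c$ be a floor, $Q$ a set of weights for $c$, and $g\colon Z\relto\kappa$ a relation. There is a predicate lifting $\nu$ of arity $\kappa+\sigma(|\F Z\times Q|)$ that is compatible with $L$ and satisfies
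\[
 K^\nu r(\fx,\fy)\le\theta_{c,q}\bigl(\bar\fx,\bar\fy,L(r^{g\cdot h})(\fx,\fy)\bigr)
\]
for all $r\colon X\relto Y$, $\fx\in\F X$, $\fy\in\F Y$, $h\colon Y\to Z$ and $q\in Q$.
\end{lemma}
\begin{proof}
Put $J=\F Z\times Q$, and write $j=(\ft_j,q_j)$ for its elements. Choose pairwise incomparable subsets $(A_j)_{j\in J}$ of a set $A$ of size $\sigma(|J|)$. Let $g_j\colon Z\relto\kappa+A$ agree with $g$ on $\kappa$, and for $a\in A$ let $g_j(z,a)$ be $k$ if $a\in A_j$ and $\bot$ otherwise. For $f\colon X\relto\kappa+A$, define
\[
 \nu(f)=(c\cdot\F{!_X})\ \vee\ \bigvee_{j\in J}q_j(\bar\ft_j)\otimes\mu^{g_j,\ft_j}(f).
\]
The first summand is compatible with $L$: since $r\le{!_Y^\circ}\cdot\top_{1,1}\cdot{!_X}$, equation \eqref{e:nat} gives
\[
 c\cdot\F{!_Y}\cdot Lr\le c\cdot\F{!_Y}\cdot(\F{!_Y})^\circ\cdot L(\top_{1,1})\cdot\F{!_X}\le c\cdot L(\top_{1,1})\cdot\F{!_X}\le c\cdot\F{!_X}.
\]
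So $\nu$ is compatible by Lemma~\ref{l:closure}.

Given $r,\fx,\fy,h,q$, put $l=(\F h(\fy),q)\in J$ and $f=g_l\cdot h$. Note that $\bar\ft_l=\bar\fy$. From $h\le g_l\lift f$ and $\F h\le Lh$ we get $k\le\mu^{g_l,\ft_l}(f)(\fy)$, and therefore
\begin{equation}\label{e:m1}
 q(\bar\fy)\le\nu(f)(\fy).
\end{equation}

Next we bound the summands of $\nu(f\cdot r)(\fx)$. For $j\ne l$, pick $a\in A_j\setminus A_l$. Column $a$ of $g_j$ is constantly $k$ and column $a$ of $f\cdot r$ is constantly $\bot$, so $g_j\lift(f\cdot r)=\bot_{X,Z}$. By \eqref{e:bot}, the summand indexed by $j$ is $q_j(\bar\ft_j)\otimes e(\bar\fx,\bar\ft_j)$. This is at most $c(\bar\fx)$, because $q_j$ is a weight for $c$.

For the index $l$, omitting the columns in $A$ gives $g_l\lift(f\cdot r)\le g\lift(g\cdot h\cdot r)$. By \eqref{e:lift} and~\eqref{e:nat},
\[
 \mu^{g_l,\ft_l}(f\cdot r)(\fx)\le L\bigl(g\lift(g\cdot h\cdot r)\bigr)(\fx,\F h(\fy))=L(r^{g\cdot h})(\fx,\fy).
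\]
Altogether,
\begin{equation}\label{e:m2}
 \nu(f\cdot r)(\fx)\le c(\bar\fx)\vee q(\bar\fy)\otimes L(r^{g\cdot h})(\fx,\fy).
\end{equation}
Since $K^\nu r(\fx,\fy)\le\hom\bigl(\nu(f)(\fy),\nu(f\cdot r)(\fx)\bigr)$, the claim follows from \eqref{e:m1} and \eqref{e:m2}.
\end{proof}

\begin{theorem}\label{t:cover}
A small lax extension $L$ is induced by a family of $m$ predicate liftings if and only if it has a cover of size $m$. If the cover is simple and $g\colon Z\relto\kappa$ is a test relation for $L$, then the predicate liftings can be chosen of arity $\kappa+\sigma(|\F Z|)$.
\end{theorem}
\begin{proof}
Let $(c_i,Q_i)_{i<m}$ be a cover and $g\colon Z\relto\kappa$ a test relation; one exists by Corollary~\ref{c:crit} and Lemma~\ref{l:test}. Let $\nu_i$ be obtained from $c_i$, $Q_i$ and $g$ by Lemma~\ref{l:merge}. For each $h\colon Y\to Z$, the value $L(r^{g\cdot h})(\fx,\fy)$ belongs to $S(\bar\fx,\bar\fy)$. So the lemma and \eqref{e:cover} give
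\[
 Lr(\fx,\fy)\le\bigwedge_{i<m}K^{\nu_i}r(\fx,\fy)\le L(r^{g\cdot h})(\fx,\fy).
\]
Taking the meet over $h$ shows that the $\nu_i$ induce $L$. For a simple cover, they have the stated arity.

Conversely, let $(\mu_i)_{i<m}$ induce $L$, with $\mu_i$ of arity $\kappa_i$. Then $c_i=\mu_i(\bot_{1,\kappa_i})$ is a floor, since $c_i\cdot L(\top_{1,1})\le\mu_i(\bot_{1,\kappa_i}\cdot\top_{1,1})=c_i$. Let $Q_i$ be the set of all weights for $c_i$. Consider $w=Lr(\fx,\fy)$, where $r\colon X\relto Y$. Given $i<m$ and $g\colon Y\relto\kappa_i$, put $u=\mu_i(g)(\fy)$, and let $q\colon\F1\relto1$ be $u$ at $\bar\fy$ and $\bot$ elsewhere. For $a\in\F1$, compatibility and \eqref{e:bot} give
\[
 (q\cdot e)(a)=u\otimes L(\bot_{1,Y})(a,\fy)\le\mu_i(g\cdot\bot_{1,Y})(a)=c_i(a),
\]
so $q\in Q_i$. Moreover, $\mu_i(g\cdot r)(\fx)$ is at least $\mu_i(\bot_{X,\kappa_i})(\fx)=c_i(\bar\fx)$ by monotonicity and naturality, and at least $u\otimes w$ by compatibility. Hence
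\[
 \theta_{c_i,q}(\bar\fx,\bar\fy,w)\le\hom\bigl(\mu_i(g)(\fy),\mu_i(g\cdot r)(\fx)\bigr).
\]
The meet of the right-hand sides over all $i$ and $g$ is $w$, which proves \eqref{e:cover}.
\end{proof}

For the quantales most used in applications, the sets $S(a,b)$ play no role. Consider the law
\begin{equation}\label{e:D}
 \bigwedge_{i\in I}\hom(u_i,\,v_i\vee u_i\otimes w)=w\vee\bigwedge_{i\in I}\hom(u_i,v_i).
\end{equation}
It holds in complete Boolean algebras and in the \L{}ukasiewicz and product quantales. In each of these, $w\vee-$ preserves meets, so it suffices to check that $\hom(u,v\vee u\otimes w)=\hom(u,v)\vee w$. In the Boolean case, both sides are $\neg u\vee v\vee w$. In the \L{}ukasiewicz case, both are $\min(1,\max(1-u+v,w))$. In the product case, both are $\min(1,\max(v/u,w))$ for $u>0$, and $1$ for $u=0$.

\begin{theorem}\label{t:rank}
Every set of predicate liftings that induces $L$ has at least $\dim e$ elements. If\/ $\V$ satisfies \eqref{e:D}, then $L$ has a simple cover of size $\dim e$. If moreover $L$ is small, then $\dim e$ is the least number of predicate liftings that induce $L$.
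\end{theorem}
\begin{proof}
If $(\mu_i)_{i<m}$ induces $L$, with $\mu_i$ of arity $\kappa_i$, then by monotonicity
\[
 e=\bigwedge_{i<m}\ \bigwedge_{g\colon1\relto\kappa_i}\mu_i(g)\lift\mu_i(\bot_{1,\kappa_i})=\bigwedge_{i<m}\mu_i(\top_{1,\kappa_i})\lift\mu_i(\bot_{1,\kappa_i}).
\]
Thus $\dim e\le m$.

Now assume \eqref{e:D} and let $m=\dim e$. Write $e=q\lift(q\cdot e)$ with $q\colon\F1\relto m$, and put $q_i=q(-,i)$ and $c_i=q_i\cdot e$. For $w\in S(a,b)$,
\[
 \bigwedge_{i<m}\theta_{c_i,q_i}(a,b,w)=w\vee\bigwedge_{i<m}\hom(q_i(b),c_i(a))=w\vee e(a,b)=w.
\]
So $(q_i)_{i<m}$ is a simple cover, and Theorem~\ref{t:cover} gives the last claim.
\end{proof}

\noindent This completes the proof of Theorem~\ref{t:main}. The next two examples show that the bound $|\F1|$ is attained at every cardinality, and that the formula $\dim e$ needs a hypothesis on the quantale.

\begin{example}
Let $\V=\two$, let $A$ be a totally ordered set, and let $\F X=A\times X$. The lexicographic lax extension relates $(a,x)$ to $(b,y)$ if $a<b$, or if $a=b$ and $x\mathrel{r}y$. Here $e$ is the strict order of $A$. Suppose that $e=g\lift f$, so that $a<b$ if and only if $g^\sharp(b)\subseteq f^\sharp(a)$. For each $a$, choose $i_a\in g^\sharp(a)\setminus f^\sharp(a)$. If $a<b$, then $i_b\in f^\sharp(a)$, so $i_a\ne i_b$. Hence $\dim e=|A|=|\F1|$.
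\end{example}

\begin{example}
Let $\V$ be the frame $\{0<\frac12<1\}$ and $\F X=X+\{b_0,b_1\}$. For $r\colon X\relto Y$, $x\in X$ and $y\in Y$, put
\[
 Lr(x,y)=r(x,y),\qquad Lr(x,b_i)=0,\qquad Lr(b_0,b_1)=\tfrac12,
\]
and let all other values be $1$. This is a lax extension. Listing $\F1$ as $(*,b_0,b_1)$, we have $e=(\frac12,\frac12,1)\lift(0,\frac12,1)$, so $\dim e=1$.

Suppose that $L=K^\mu$. As $b_i$ comes from $\F\varnothing$, the value $v_i=\mu(f)(b_i)$ does not depend on $f$. From $\hom(v_1,v_0)=\frac12$ we get $v_0=\frac12$. Then $Lr(b_0,y)=1$ forces $\mu(g)(y)\le\frac12$ for all $Y$, all $g$ and all $y\in Y$. But $\hom$ takes only the values $0$ and $1$ on $\{0,\frac12\}^2$, so $K^\mu r(x,y)$ is never $\frac12$, a contradiction.
\end{example}

For identity-preserving lax extensions, the relation $e$ depends only on the functor. Let $\iota_0,\iota_1\colon1\to2$ be the two maps, and call
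\[
 C=\{a\in\F1\mid\F\iota_0(a)=\F\iota_1(a)\}
\]
the set of \df{constants} of $\F$. If $\F$ preserves weak pullbacks, then $C$ is the image of $\F\varnothing$. The use of antichains in the next proof follows the computation of the Boolean rank of the complement of an identity matrix by \citet{CGP81}.

\begin{theorem}\label{t:normal}
Let $L$ be small and identity-preserving, and put
\[
 m=\begin{cases}1&\text{if }C=\varnothing,\\ \max(2,\sigma(|C|))&\text{otherwise.}\end{cases}
\]
Then $L$ has a simple cover of size $m$, and so it is induced by $m$ predicate liftings. If\/ $|\F1|\ge2$ and $\V$ is $\two$ or a left continuous $t$-norm, then fewer do not suffice.
\end{theorem}
\begin{proof}
Since $\bot_{1,1}=\iota_1^\circ\cdot\iota_0$, equation \eqref{e:nat} gives $e=(\F\iota_1)^\circ\cdot\F\iota_0$. If $\F\iota_0(a)=\F\iota_1(b)$, then applying $\F{!_2}$ yields $a=b$. So $e(a,b)$ is $k$ if $a=b\in C$, and $\bot$ otherwise.

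Choose pairwise incomparable, non-empty, proper subsets $A_a$ of $m$ for $a\in C$, and put $A_b=m$ for $b\notin C$. Let $q_i(b)$ be $k$ if $i\in A_b$, and $\bot$ otherwise. Then $c_i=q_i\cdot e$ agrees with $q_i$ on $C$ and is $\bot$ elsewhere. Let $w\in S(a,b)$. If $a=b\in C$, then any $i\in A_b$ gives $\theta_{c_i,q_i}(a,b,w)=k\vee w=w$, by \eqref{e:bot}. In all other cases there is $i\in A_b$ with $c_i(a)=\bot$, and again $\theta_{c_i,q_i}(a,b,w)=w$. So $(q_i)_{i<m}$ is a simple cover.

For the lower bound, it suffices by Theorem~\ref{t:rank} to show that $n=\dim e$ is at least $m$. As $e\ne\top$, we have $n\ge1$, which settles the case $C=\varnothing$. Let $C\ne\varnothing$ and write $e=q\lift(q\cdot e)$ with $q\colon\F1\relto n$. For $a\in C$ and $b\ne a$,
\begin{equation}\label{e:anti}
 \bigwedge_{i<n}\hom(q(b,i),q(a,i))=e(a,b)=\bot.
\end{equation}
In particular, $q^\sharp$ is injective on $C$. If $n$ is infinite, this gives $|C|\le|\V|^n=2^n$, so $m\le n$.

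If $n$ is finite, then one of the terms in \eqref{e:anti} is $\bot$, as $\V$ is a chain. Since $k=\top$, we have $v\le\hom(u,v)$, so this term has $q(a,i)=\bot\ne q(b,i)$. The sets $\{i\mid q(a,i)\ne\bot\}$ for $a\in C$ are therefore pairwise incomparable, and $\sigma(|C|)\le n$. Finally, choose $a\in C$ and $b\ne a$. If $n=1$, then $q(a,0)=\bot$ and hence $e(b,a)=\top$, which is false.
\end{proof}

\begin{example}
Let $\V=\two$ and $A\ne\varnothing$, and let $\Pow_\omega$ and $\Dist$ be the finite powerset and the finitely supported distribution functor. Every identity-preserving lax extension of $\Dist(A\times-)$ needs exactly one predicate lifting, and every such extension of $\Pow_\omega(A\times-)$ needs exactly two. The iterates $\Pow_\omega^2$, $\Pow_\omega^3$ and $\Pow_\omega^4$ have $2$, $4$ and $16$ constants, so the numbers for them are $2$, $4$ and $6$.
\end{example}

Since the selecting arguments in Lemma~\ref{l:merge} are only logarithmically many, the number of predicate liftings can often be minimized at no cost in arity.

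\begin{corollary}\label{c:both}
Let $L$ have a simple cover of size $m$, for instance one from Example~\ref{x:canonical}, Theorem~\ref{t:rank} or Theorem~\ref{t:normal}, and let $\kappa$ be infinite. Then $L$ is induced by $m$ predicate liftings of arity $\kappa$ in each of the following cases:
\begin{enumerate}
\item $L$ is induced by predicate liftings of arity at most $\kappa$, and $|\F(\V^\kappa)|\le2^\kappa$;
\item $\F$ is $\kappa^+$-bounded, and $|\F\kappa|\le2^\kappa$.
\end{enumerate}
In particular, over every quantale, every lax extension of\/ $\Dist$ is induced by one predicate lifting of countable arity.
\end{corollary}
\begin{proof}
Lemma~\ref{l:test} provides a test relation $Z\relto\kappa$ with $|\F Z|\le2^\kappa$. Then $\kappa+\sigma(|\F Z|)=\kappa$, and Theorem~\ref{t:cover} applies. For the last claim, $\Dist$ is $\omega$-bounded, $|\Dist\omega|=2^{\aleph_0}$ and $|\Dist1|=1$.
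\end{proof}

\section{Wasserstein Extensions}\label{s:wass}

In this section we present the \L{}ukasiewicz quantale as $[0,1]$ with the reversed order and truncated addition. \emph{All inequalities refer to the usual order of the reals.} For $n\ge1$, the relations of dimension at most $n$ are those of the form
\begin{equation}\label{e:trop}
 s(x,y)=\max\Bigl(0,\ \max_{\gamma<n}\bigl(f(x,\gamma)-g(y,\gamma)\bigr)\Bigr),
\end{equation}
and $L^{[n]}r=\sup\{Ls\mid s\le r,\ \dim s\le n\}$.

For $1\le p<\infty$, the \df{$p$-Wasserstein extension} of $\Dist$ is given by
\[
 W_pr(\alpha,\beta)=\min_\rho\Bigl(\sum_{x,y}\rho(x,y)\,r(x,y)^p\Bigr)^{1/p},
\]
where $\rho$ ranges over the couplings of $\alpha$ and $\beta$. It is a lax extension, by gluing of couplings and Minkowski's inequality \citep[Chapter~6]{Vil09}. By Kantorovich--Rubinstein duality, $W_1$ is induced by one unary predicate lifting, the expectation \citep{WS20}. For $p>1$, \citet{WSN25} rule out the natural unary candidate. We rule out all sets of predicate liftings of bounded finite arity.

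The witness is a path with the $p$-th root of its usual metric. Large spaces of this kind do not embed isometrically into a normed space of fixed finite dimension \citep{LRW18}. We need a quantitative version of this phenomenon for relations of the form~\eqref{e:trop}, which we obtain from the classical colouring argument for shift graphs of Erd\H{o}s and Hajnal.

\begin{theorem}\label{t:wass}
Let $1<p<\infty$. Then $W_p$ is induced by one predicate lifting of countable arity. For every finite $n$, there is a finite metric space $(X,d)$ with $W_p^{[n]}d\ne W_pd$. Hence $W_p$ is not induced by any set of predicate liftings of bounded finite arity.
\end{theorem}
\begin{proof}
The first claim is a case of Corollary~\ref{c:both}, and the third follows from the second by Corollary~\ref{c:crit}. For the second we may assume $n\ge1$. Put $N=2^n$ and
\[
 X=\{0,\dots,N\},\qquad d(i,j)=(|i-j|/N)^{1/p}.
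\]
Let $\alpha$ and $\beta$ be the uniform distributions on $\{0,\dots,N-1\}$ and $\{1,\dots,N\}$. Their means differ by $1$. So every coupling $\rho$ has $\sum\rho\, d^p\ge1/N$, with equality if $\rho$ is supported on pairs $(i,j)$ with $i\le j$.

For $i<j$ in $X$, consider the bijection $\{0,\dots,N-1\}\to\{1,\dots,N\}$ that sends $i$ to $j$, fixes the points strictly between $i$ and $j$, and sends every other $l$ to $l+1$. The uniform distribution $\rho_{ij}$ on its graph is a coupling with
\begin{equation}\label{e:opt}
 \rho_{ij}(i,j)=\frac1N\qquad\text{and}\qquad\sum\rho_{ij}\,d^p=\frac1N=W_pd(\alpha,\beta)^p.
\end{equation}

Since $p>1$, the number
\[
 \eta=\frac12\min_{i<j<l}\bigl(d(i,j)+d(j,l)-d(i,l)\bigr)
\]
is positive. Also, $\eta\le d(0,1)\le d(i,j)$ for all $i<j$. Let $s\le d$ be of the form~\eqref{e:trop}. We claim that $s(i,j)\le d(i,j)-\eta$ for some $i<j$.

Suppose not. Then each pair $i<j$ has a colour $\gamma=\gamma(i,j)<n$ with $f(i,\gamma)-g(j,\gamma)>d(i,j)-\eta$. If $i<j<l$ and $\gamma(i,j)=\gamma(j,l)=\gamma$, then
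\begin{align*}
 d(i,j)+d(j,l)-2\eta&<\bigl(f(i,\gamma)-g(l,\gamma)\bigr)+\bigl(f(j,\gamma)-g(j,\gamma)\bigr)\\
 &\le s(i,l)+s(j,j)\le d(i,l),
\end{align*}
contrary to the choice of $\eta$. So the sets $\Gamma_j=\{\gamma(i,j)\mid i<j\}$ satisfy $\gamma(j,l)\in\Gamma_l\setminus\Gamma_j$ whenever $j<l$. This yields $2^n+1$ distinct subsets of an $n$-element set, which is impossible. The claim follows.

For a pair $i<j$ as in the claim, $s(i,j)^p\le d(i,j)^p-\eta^p$. Using the coupling $\rho_{ij}$ and \eqref{e:opt}, we obtain $W_ps(\alpha,\beta)^p\le(1-\eta^p)/N$. As $\eta$ does not depend on $s$, we conclude that $W_p^{[n]}d(\alpha,\beta)<W_pd(\alpha,\beta)$.
\end{proof}

\noindent In particular, no finite set of finitary predicate liftings induces $W_p$, although $\Dist$ is finitary. The countable arity in Corollary~\ref{c:both} is therefore optimal.

\section{Conclusions}

We have determined the least arity and the least number of predicate liftings in a presentation of a quantale-valued lax extension. The arity is governed by approximation with relations of small dimension. The number, whenever a set suffices, lies between $\dim L(\bot_{1,1})$ and $|\F1|$, and equals the former in the two-valued and metric settings. Corollary~\ref{c:both} gives conditions under which both minima are attained together. For finite arities, we have only the upper bound of Theorem~\ref{t:cover} on the cost of merging, and the exact trade-off between arity and number remains open.

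\end{document}
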